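\documentclass[preprint,12pt]{elsarticle}
\usepackage[a4paper,total={7.0in,9.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dn}{\mathord{\downarrow}\hspace{0.05em}}
\newcommand{\up}{\mathord{\uparrow}\hspace{0.05em}}
\newcommand{\OO}{\mathcal O}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1}:}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Finite character is the only restriction on the Scott sobriety\\ of products of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonempty family of subsets of an index set is the family of Scott sober subproducts of some family of complete lattices if and only if it has finite character. The lattices can be chosen to be spatial frames, or to be co-frames. In particular, for every $n\geq1$ there is a spatial frame whose $k$-th power is Scott sober exactly when $k\leq n$. We also construct a countable Scott sober complete lattice whose square is not Scott sober and, assuming $\diamondsuit$, a complete Boolean algebra with the same behaviour.
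\end{abstract}

\begin{keyword}
Scott topology; sober space; frame; countable complete lattice; product
\end{keyword}
\end{frontmatter}

\section{Introduction}

Sober spaces are the spaces that can be recovered from their lattices of open sets. In domain theory the relevant topology is the Scott topology, and it is sober on every continuous or quasicontinuous dcpo (\cite{G}). It is not sober in general. The first counterexample is due to Johnstone (\cite{J}), and the first one that is a complete lattice is due to Isbell (\cite{I}). Non-sober Scott spaces have since been found among frames (\cite{XXZ}), countable distributive complete lattices (\cite{MXLZ}) and complete Boolean algebras (\cite{XSZ,JX}). Even the open set lattice of the rationals is an example (\cite{HDW}).

Products raise a separate difficulty, since $\Sigma(P\times Q)$ may have more open sets than $\Sigma P\times\Sigma Q$. Xu and Zhao asked whether Scott sobriety passes to binary products of dcpos (\cite{XZ}). Miao, Xi, Jia, Li and Zhao showed that it does not (\cite{MXJLZ}). He then proved that the Scott closed set lattices of their two dcpos are Scott sober, while the product of these lattices is not (\cite{He}). To our knowledge this is the strongest negative result so far. It concerns two factors, which are uncountable co-frames. It suggests the following general question:
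\[
\text{Given complete lattices }(L_i)_{i\in I},\text{ what can the family }
\Bigl\{J\subseteq I\Bigm| \Sigma\bigl(\textstyle\prod_{i\in J}L_i\bigr)\text{ is sober}\Bigr\}\text{ be?}
\]
For instance, does the sobriety of all binary products force the sobriety of triple products? And can sobriety be lost in a product of frames, or of countable lattices?

Several positive results are known. Arbitrary products of countably presented frames are Scott sober (\cite{Xu}), and so are arbitrary products of countable meet-continuous complete lattices (\cite{XJ}). Xu also observed that the Nogura--Shakhmatov pair of consonant spaces with a non-consonant sum (\cite{NS}) gives two frames for which the two topologies on the product differ (\cite{Xu}). Such a difference does not by itself imply non-sobriety.

In this paper we answer the displayed question completely. We prove the following.
\begin{enumerate}
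\item[(1)] The possible families are exactly the nonempty families of finite character. Each is realized by open set lattices of zero-dimensional Hausdorff spaces, and also by co-frames (Theorem~\ref{class}).
\item[(2)] For every $n\geq1$ there is a spatial frame $M$ such that $\Sigma(M^k)$ is sober if and only if $k\leq n$. There is also such a co-frame (Theorem~\ref{powers}).
\item[(3)] There is a countable complete lattice $M$ such that $\Sigma M$ is sober and $\Sigma(M\times M)$ is not (Theorem~\ref{countable}). By \cite{XJ}, no such lattice is meet-continuous.
\item[(4)] If there is a free Suslin tree, in particular under $\diamondsuit$, then some complete Boolean algebra is Scott sober while its square is not (Theorem~\ref{boolean}).
\end{enumerate}
Statements (1)--(3) are theorems of ZFC, and the theorem of \cite{He} is the co-frame case of (1) for the proper subsets of a two-element set. We do not know whether a Boolean example exists in ZFC, whether the lattice in (3) can be distributive, or whether (2) has a countable version for $n\geq2$.

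The factors in (1) come from the spaces $X(\kappa,\lambda)$ of nondecreasing maps between two regular cardinals. We regard $X(\kappa,\lambda)$ as an edge $\kappa\to\lambda$ of a directed graph, and prove that a product of their open set lattices is Scott sober exactly when the edges contain no directed cycle. The irreducible closed set attached to a cycle is in effect an open of the localic product that witnesses its non-spatiality. Non-spatial localic products go back to Isbell (\cite{I2}), and de Brecht related them to consonance (\cite{dB}). For (3) we adapt the interplay between branches and immediate successors in a tree that was used in \cite{MXLZ}. The closed sets used in (3) and (4) are versions of the disjointness set $\{(a,b)\mid a\wedge b=0\}$ studied by Ji and Xu (\cite{JX}). The non-sobriety half of (4) is related to the failure of the Hausdorff property for the sequential topology of a Suslin algebra (see \cite{BJP}).

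\section{Preliminaries}

Our terminology follows \cite{G}. Directed and irreducible sets are nonempty. An \emph{ideal} is a directed lower set, and a \emph{filter} is an ideal of the dual poset $P^{op}$. For a dcpo $P$, we write $\sigma(P)$ for its Scott topology, $\Sigma P$ for its Scott space and $\Gamma P$ for its lattice of Scott closed sets. We call $P$ \emph{Scott sober} if every irreducible closed subset of $\Sigma P$ has a greatest element. Products of posets are ordered coordinatewise.

A \emph{frame} is a complete lattice in which finite meets distribute over arbitrary joins, and a \emph{co-frame} is the dual of a frame. A frame is \emph{spatial} if it is isomorphic to the open set lattice $\OO(X)$ of a space $X$. The \emph{ordinal sum} $L_0\oplus\cdots\oplus L_n$ of complete lattices is their disjoint union, with $L_i$ placed entirely below $L_j$ for $i<j$. A family $\mathscr K$ of sets has \emph{finite character} if a set belongs to $\mathscr K$ exactly when all its finite subsets do.

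We use the following standard facts without comment. Closures and continuous images of irreducible sets are irreducible. A nonempty relatively open subset of an irreducible set is irreducible and dense in it. Retracts of sober spaces are sober, so every subproduct of a Scott sober product of complete lattices is Scott sober. On a Scott closed subset $F$ of a dcpo, the subspace topology is $\sigma(F)$, and every element of $F$ lies below a maximal one. A lower subset of a finite product of dcpos is Scott closed if it is closed under directed suprema in each coordinate separately.

\begin{lemma}[see \cite{MXLZ}]\label{ideals}
If the posets $P$ and $Q$ have only countably many ideals, then $\Sigma(P\times Q)=\Sigma P\times\Sigma Q$.
\end{lemma}

The next lemma is a local form of \cite[Corollary II-1.12]{G}.

\begin{lemma}\label{join}
Let $F$ be a Scott closed subset of a complete lattice $L$. If $\Sigma(F\times F)=\Sigma F\times\Sigma F$, then $F$ is Scott sober.
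\end{lemma}

\begin{proof}
The join map $\Sigma F\times\Sigma F\to\Sigma L$ is continuous. Let $A\subseteq F$ be irreducible and closed, and let $a,b\in A$. If $a\vee b\notin A$, there are $U,V\in\sigma(F)$ containing $a,b$ respectively such that $x\vee y\notin A$ for all $x\in U$, $y\in V$. Any $c\in A\cap U\cap V$ then gives $c=c\vee c\notin A$, which is absurd. So $A$ is directed and contains its supremum.
\end{proof}

All regular cardinals below are infinite.

\begin{lemma}\label{pigeon}
Let $\lambda,\kappa_1,\dots,\kappa_m$ be regular cardinals with $\lambda\neq\kappa_i$ for all $i$, and let $g_i:\lambda\to\kappa_i$ be maps. Then there is an unbounded subset of $\lambda$ on which every $g_i$ is bounded.
\end{lemma}

\begin{proof}
Let $S\subseteq\lambda$ be unbounded. If $\kappa_i>\lambda$, then $g_i$ is bounded on $S$. If $\kappa_i<\lambda$, then $g_i$ is constant on an unbounded subset of $S$. Apply this $m$ times.
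\end{proof}

\section{The spaces $X(\kappa,\lambda)$ and the lattice $L_*$}

In this section we construct the objects used for the results (1)--(3).

Let $\kappa\neq\lambda$ be regular cardinals, and give $\lambda+1$ its order topology. Set
\[
Y(\kappa,\lambda)=\{x:\kappa\to\lambda+1\mid x\text{ is nondecreasing}\},\qquad
X(\kappa,\lambda)=\{x:\kappa\to\lambda\mid x\text{ is nondecreasing}\},
\]
with the topology of pointwise convergence. The space $Y=Y(\kappa,\lambda)$ is closed in $(\lambda+1)^\kappa$, so it is compact, Hausdorff and zero-dimensional. The subspace $X=X(\kappa,\lambda)$ is dense, because the truncations $\min(x,\beta)$ converge to $x$ as $\beta\to\lambda$. For $\xi<\kappa$ and $\alpha<\lambda$, put
\[
N(\xi,\alpha)=\{x\in Y\mid x(\xi)\leq\alpha\},\qquad Q_\alpha=\bigcap_{\xi<\kappa}N(\xi,\alpha).
\]
The sets $N(\xi,\alpha)$ are clopen, decreasing in $\xi$ and increasing in $\alpha$. Each $Q_\alpha$ is a compact subset of $X$.

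\begin{lemma}\label{tube}
Let $A$ be clopen and $V$ open in $Y$.
\begin{enumerate}
\item[(i)] If $A\cap Q_\alpha\subseteq V$, then $A\cap N(\xi,\alpha)\subseteq V$ for some $\xi<\kappa$.
\item[(ii)] If $A\cap X\subseteq V$, then $\{x\in A\mid x(\xi)<\lambda\}\subseteq V$ for some $\xi<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from compactness. For (ii), use (i) to choose $\xi_\alpha$ for each $\alpha<\lambda$. By Lemma~\ref{pigeon}, some $\xi<\kappa$ satisfies $\xi_\alpha\leq\xi$ for unboundedly many $\alpha$. Then $A\cap N(\xi,\alpha)\subseteq V$ for these $\alpha$, and hence for all $\alpha<\lambda$.
\end{proof}

We turn to the countable lattice. Let $T$ be the set of finite words over $\mathbb N$, including the empty word $\varepsilon$, and let $T^+=T\setminus\{\varepsilon\}$. Order $T$ by making $\varepsilon$ least and putting
\[
r\cdot j\leq t\iff t\text{ has }r\cdot k\text{ as a prefix for some }k\leq j\qquad(r,t\in T,\ j\in\mathbb N).
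\]
Then $\dn(t\cdot k)=\dn t\cup\{t\cdot j\mid j\geq k\}$, and the words $t\cdot0>t\cdot1>\cdots$ have infimum $t$. By induction on length, each $\dn t$ is a chain in which every nonempty subset has a greatest element. This has three consequences.
\begin{itemize}
\item Incomparable words have no common upper bound.
\item A directed subset without a greatest element is an unbounded chain. The prefixes of any $f\in\mathbb N^{\mathbb N}$ form such a chain.
\item $T$ and $T^+$ have only countably many filters. Indeed, a filter containing $t$ is determined by the part of $\dn t$ that it omits, and this part is empty or has a greatest element.
\end{itemize}

Let $K$ be a complete lattice, and let $u,v\in K\setminus\{0,1\}$ satisfy $u\nleq v$. The poset $K[u,v]$ consists of $K$ and five classes of new elements
\[
u_k,\quad v_k,\quad a_{k,s},\quad b_{k,s,t},\quad c_{k,s}\qquad(k\in\mathbb N,\ s,t\in T^+).
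\]
The element $0$ remains least. The other principal upper sets are as follows, where $x\in K\setminus\{0\}$:
\begin{align*}
\up c_{k,s}&=\{c_{k,s'}\mid s'\geq s\}\cup\{1\},\\
\up v_k&=\{v_j\mid j\leq k\}\cup\{1\},\\
\up b_{k,s,t}&=\{b_{k,s,t'}\mid t'\geq t\}\cup\up c_{k,s},\\
\up a_{k,s}&=\{a_{k,s'},\,b_{k,s',t}\mid s'\geq s,\ t\in T^+\}\cup\up c_{k,s}\cup\up v_k,\\
\up u_k&=\{u_j,\,c_{j,s}\mid j\geq k,\ s\in T^+\}\cup\up_Ku,\\
\up x&=\begin{cases}\up_Kx\cup\{v_k\mid k\in\mathbb N\},&x\leq v,\\ \up_Kx,&x\nleq v.\end{cases}
\end{align*}
This defines a partial order. The assumption $u\nleq v$ is what gives transitivity at the elements $u_k$. Inspection of lower bounds shows that the following decreasing sequences have the stated infima:
\begin{equation}\label{inf}
\begin{gathered}
\bigwedge_jv_j=v,\qquad \bigwedge_jc_{k,\varepsilon\cdot j}=u_k,\qquad \bigwedge_jc_{k,s\cdot j}=c_{k,s},\\
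\bigwedge_jb_{k,s,\varepsilon\cdot j}=a_{k,s},\qquad \bigwedge_jb_{k,s,t\cdot j}=b_{k,s,t}.
\end{gathered}
\end{equation}

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(i)] The inclusion $K\subseteq K[u,v]$ preserves all suprema and infima. If $0<x\leq z\leq y<1$ and $x,y\in K$, then $z\in K$.
\item[(ii)] A directed subset of $K[u,v]$ without a greatest element has a cofinal subset which either lies in $K$ or is one of the following chains, where $D\subseteq T^+$ is an unbounded chain:
\[
\begin{array}{ll}
\text{an infinite set of elements }u_k,&\text{with supremum }u;\\
\{a_{k,s}\mid s\in D\},&\text{with supremum }v_k;\\
\{b_{k,s,t}\mid t\in D\},&\text{with supremum }c_{k,s};\\
\{c_{k,s}\mid s\in D\},&\text{with supremum }1.
\end{array}
\]
\item[(iii)] $K[u,v]$ is a complete lattice. If $K$ has only countably many filters, then so has $K[u,v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
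(i) Let $z$ be a new element. There is a greatest element of $K$ below $z$, namely $v$ if $z$ is some $v_k$, and $0$ otherwise. There is a least element of $K$ above $z$, namely $u$ if $z$ is some $u_k$, and $1$ otherwise. Both assertions follow.

(ii) A directed set has a cofinal subset in $K$ or in one of the five classes. Every nonempty set of elements $v_k$ has a greatest element. The $u_k$ form an increasing sequence, and each of the other three classes is a disjoint union of pairwise incomparable copies of $T^+$. This gives the list, and the suprema are read off from the upper sets.

(iii) Intersecting the upper sets, we find that two incomparable elements have the following join:
\[
\begin{array}{l|l}
\text{incomparable pair}&\text{join}\\\hline
x,y\in K&x\vee_Ky\\
x\in K\text{ and }u_k&x\vee_Ku\\
x\in K\text{ with }x\leq v,\text{ and }a_{k,s}&v_k\\
v_j\text{ or }a_{j,s'},\text{ and }a_{k,s}&v_{\min(j,k)}\\
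u_j\text{ with }j\leq k,\text{ and }a_{k,s}\text{ or }b_{k,s,t}&c_{k,s}\\
b_{k,s,t}\text{ or }c_{k,s},\text{ and }a_{k,s'}\text{ or }b_{k,s',t'}\text{ with }s\leq s'&c_{k,s'}\\
\text{any other pair}&1
\end{array}
\]
Thus $K[u,v]$ has a least element, binary joins and, by (i) and (ii), directed joins. So it is complete. Finally, every filter of $K[u,v]$ is generated by a filter of $K$ or of one of the five classes, and each class has only countably many filters.
\end{proof}

Let $K_0$ be the four-element chain. Define $K_{m+1}=K_m[u,v]$ for a pair $(u,v)$ depending on $m$, and set
\[
L_*=\bigcup_{m\in\mathbb N}K_m.
\]
Every $K_m$ is countable. So, by the usual bookkeeping, we may choose the pairs so that every pair $u,v\in L_*\setminus\{0,1\}$ with $u\nleq v$ is used at some stage.

\begin{lemma}\label{union}
$L_*$ is a countable complete lattice, and the inclusions $K_m\subseteq L_*$ preserve all suprema and infima. A directed subset of $L_*$ with an upper bound other than $1$ has a cofinal subset in some $K_m$. A filter of $L_*$ with a nonzero lower bound is generated by a filter of some $K_m$.
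\end{lemma}

\begin{proof}
By Lemma~\ref{ext}(i), a supremum or infimum in $K_m$ remains one at every later stage, and hence in $L_*$. By the same lemma, an interval $[x,y]$ of $L_*$ with $0<x\leq y<1$ lies in every $K_m$ that contains $x$ and $y$. This proves the last two assertions. It follows that $L_*$ has binary and directed joins, so it is complete.
\end{proof}

\section{Main Results}

We first determine the possible families of Scott sober subproducts. We then treat powers, countable lattices and Boolean algebras.

\begin{lemma}\label{finite}
A product $P=\prod_{i\in I}L_i$ of complete lattices is Scott sober if and only if all its finite subproducts are.
\end{lemma}

\begin{proof}
Only sufficiency needs proof. Let $C\subseteq P$ be irreducible and closed. For finite $F\subseteq I$, let $p_F:P\to P$ replace the coordinates outside $F$ by $0$. This map is Scott continuous and $p_F\leq\mathrm{id}$. So $p_F(C)=C\cap p_F(P)$ is irreducible and closed in $p_F(P)\cong\prod_{i\in F}L_i$, and it has a greatest element $c_F$. The $c_F$ form a directed subset of $C$, whose supremum $c$ lies in $C$. Every $x\in C$ satisfies $x=\bigvee_Fp_F(x)\leq c$.
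\end{proof}

Let $\kappa\neq\lambda$ be regular cardinals. Call an element $x$ of a complete lattice \emph{$(\kappa,\lambda)$-approximable} if there are elements $x(\xi,\alpha)$, for $\xi<\kappa$ and $\alpha<\lambda$, decreasing in $\xi$ and increasing in $\alpha$, such that
\begin{enumerate}
\item[(a)] $\bigvee_{\alpha<\lambda}x(\xi,\alpha)=x$ for every $\xi<\kappa$;
\item[(b)] $W_x(\alpha)=\bigcup_{\xi<\kappa}\up x(\xi,\alpha)$ is Scott open for every $\alpha<\lambda$.
\end{enumerate}
Note that $x\in W_x(\alpha)$. The lattice has \emph{type $(\kappa,\lambda)$} if each of its elements is a directed supremum of $(\kappa,\lambda)$-approximable elements.

\begin{lemma}\label{acyclic}
Let $L_i$ have type $(\kappa_i,\lambda_i)$ for each $i\in I$. Suppose that the graph with edges $\kappa_i\to\lambda_i$ has no directed cycle. Then $P=\prod_{i\in I}L_i$ is Scott sober. If $I$ is finite, then also $\Sigma P=\prod_{i\in I}\Sigma L_i$.
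\end{lemma}

\begin{proof}
First let $I$ be finite, and let $y\in P$ have approximable coordinates.

\claim{1} If $C\in\Gamma P$ meets $\prod_iW_{y_i}(\alpha_i)$ for every $(\alpha_i)\in\prod_i\lambda_i$, then $y\in C$.

We use induction on $|I|$, the case $I=\emptyset$ being trivial. By taking the last edge of a maximal directed path, we find $j\in I$ such that $\lambda_j\neq\kappa_i$ for all $i\in I$. Fix $\alpha_i<\lambda_i$ for all $i\neq j$. Since $C$ is a lower set, for each $\alpha_j<\lambda_j$ there are ordinals $g_i(\alpha_j)<\kappa_i$ such that
\[
\bigl(y_i(g_i(\alpha_j),\alpha_i)\bigr)_{i\in I}\in C.
\]
By Lemma~\ref{pigeon}, there are $\xi_i<\kappa_i$ bounding the maps $g_i$ on an unbounded set $S\subseteq\lambda_j$. Hence $(y_i(\xi_i,\alpha_i))_{i\in I}\in C$ for all $\alpha_j\in S$. Take the supremum over $\alpha_j\in S$. By (a), $C$ contains the point whose $j$-th coordinate is $y_j$ and whose other coordinates are $y_i(\xi_i,\alpha_i)$. So the Scott closed set
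\[
\{(x_i)_{i\neq j}\mid x\in C,\ x_j=y_j\}
\]
meets every $\prod_{i\neq j}W_{y_i}(\alpha_i)$. The induction hypothesis gives $y\in C$, which proves Claim 1.

\medskip
Now let $x\in U\in\sigma(P)$. There is $y\leq x$ in $U$ with approximable coordinates. By Claim 1 applied to $P\setminus U$, some $\prod_iW_{y_i}(\alpha_i)$ is contained in $U$, and this set contains $x$. Hence $\Sigma P=\prod_i\Sigma L_i$.

Taking each factor twice does not change the graph. So $\Sigma(P\times P)=\Sigma P\times\Sigma P$, and $P$ is Scott sober by Lemma~\ref{join}. The case of infinite $I$ follows from Lemma~\ref{finite}.
\end{proof}

\begin{lemma}\label{types}
The frame $\OO(X(\kappa,\lambda))$ has type $(\kappa,\lambda)$. If a complete lattice $L$ has type $(\kappa,\lambda)$, then so has $\Gamma L$.
\end{lemma}

\begin{proof}
Every open subset of $X$ is a directed union of sets $x=A\cap X$ with $A$ clopen in $Y$. For such a set, put $x(\xi,\alpha)=x\cap N(\xi,\alpha)$. Condition (a) is clear. By Lemma~\ref{tube}(i),
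\[
W_x(\alpha)=\{U\in\OO(X)\mid A\cap Q_\alpha\subseteq U\}.
\]
This family is Scott open, because $A\cap Q_\alpha$ is a compact subset of $X$.

Every $F\in\Gamma L$ is the directed supremum of the sets $\dn E$, where $E$ is a finite set of approximable elements of $F$. For such $E$, put $(\dn E)(\xi,\alpha)=\bigcup_{x\in E}\dn x(\xi,\alpha)$. Then (a) holds, and
\[
W_{\dn E}(\alpha)=\{G\in\Gamma L\mid G\cap W_x(\alpha)\neq\emptyset\text{ for all }x\in E\}.
\]
This family is Scott open, because suprema in $\Gamma L$ are closures of unions.
\end{proof}

The next lemma is our source of non-sobriety for frames. A \emph{box} in a finite product of complete lattices is a product of nonempty Scott open sets. Boxes contain the top element, so the intersection of two boxes is a box.

\begin{lemma}\label{irr}
Let $n\geq1$ and let $L_0,\dots,L_n$ be frames such that $\Sigma(\prod_{i\neq j}L_i)=\prod_{i\neq j}\Sigma L_i$ for each $j$. Suppose that a proper Scott closed subset $C$ of $P=\prod_{i=0}^nL_i$ meets every box and is closed under binary joins in each coordinate separately. Then $P$ is not Scott sober.
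\end{lemma}

\begin{proof}
For $c,d\in P$, let $c*_jd$ have $j$-th coordinate $c_j\vee d_j$, and $i$-th coordinate $c_i\wedge d_i$ for $i\neq j$. This operation is commutative and Scott continuous in each variable. Since $C$ is a lower set closed under joins in the $j$-th coordinate, it is closed under $*_j$.

\claim{1} If $c\in U\in\sigma(P)$, then for each $j$ there is a box $B$ such that $c*_jd\in U$ for all $d\in B$.

Define $g:\prod_{i\neq j}L_i\to P$ by letting $g(d)$ have $j$-th coordinate $c_j$ and other coordinates $c_i\wedge d_i$. Then $g$ is Scott continuous and sends the top element to $c$. By hypothesis, $g^{-1}(U)$ contains a box. Multiply this box by $L_j$, and note that $c*_jd\geq g((d_i)_{i\neq j})$.

\claim{2} If $U\in\sigma(P)$ meets $C$ and $B$ is a box, then $U\cap B$ meets $C$.

By treating one coordinate at a time, we may assume that $B$ restricts only the $j$-th coordinate. Take $c\in U\cap C$, and let $B'$ be the box given by Claim 1 for $c$, $U$ and $j$. Choose $d\in C\cap B\cap B'$. Then $c*_jd\in U\cap C$. Its $j$-th coordinate is above $d_j$, so it also lies in $B$.

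\claim{3} $C$ is irreducible.

Let $U,U'\in\sigma(P)$ meet $C$, and fix $c'\in U'\cap C$. By Claims 1 and 2, there is $c\in U\cap C$ with $c'*_0c\in U'$. The Scott open set $V=\{d\mid d*_0c\in U'\}$ contains $c'$, so it meets $C$. By Claims 1 and 2 again, there is $d\in V\cap C$ with $c*_0d\in U$. Thus $c*_0d\in U\cap U'\cap C$.

\medskip
Finally, suppose that $C=\dn c$. As $C\neq P$, some $c_j$ is not $1$. Then $C$ misses the box $\{d\mid d_j\nleq c_j\}$, a contradiction.
\end{proof}

\begin{theorem}\label{cycle}
Let $n\geq1$, and let $\kappa_0,\dots,\kappa_n$ be distinct regular cardinals, indexed modulo $n+1$. Put $X_i=X(\kappa_i,\kappa_{i+1})$. Then $\prod_{i=0}^n\OO(X_i)$ is not Scott sober.
\end{theorem}

\begin{proof}
Let $Y_i=Y(\kappa_i,\kappa_{i+1})$, with the clopen sets $N_i(\xi,\alpha)$ of Section 3. Define
\[
Z=\Bigl\{z\in\prod_iY_i\Bigm|\text{no }(\alpha_i)\in\prod_i\kappa_i\text{ satisfies }z_i(\alpha_i)\leq\alpha_{i+1}\text{ for all }i\Bigr\}.
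\]
This set is nonempty, since it contains the tuple of constant maps with values $\kappa_{i+1}$.

For $U\in\OO(X_i)$, let $\widehat U$ be the complement in $Y_i$ of the closure of $X_i\setminus U$. The map $U\mapsto\widehat U$ is monotone, and $\widehat U\cap X_i=U$. Since $X_i$ is dense, $\widehat{A\cap X_i}=A$ for every clopen $A\subseteq Y_i$. Set
\[
C=\Bigl\{(U_0,\dots,U_n)\in\prod_i\OO(X_i)\Bigm|Z\cap\prod_i\widehat{U_i}=\emptyset\Bigr\}.
\]
Then $C$ is a lower set that does not contain the top element.

\claim{1} For each $j$ and each $\xi<\kappa_j$, the set $\{z\in Z\mid z_j(\xi)<\kappa_{j+1}\}$ is dense in $Z$.

Let $z\in Z$. For $\beta<\kappa_{j+1}$, define $z^\beta\in\prod_iY_i$ by changing two coordinates of $z$:
\[
z^\beta_j(\eta)=\begin{cases}\min(z_j(\eta),\beta),&\eta\leq\xi,\\ z_j(\eta),&\eta>\xi,\end{cases}
\qquad
z^\beta_{j+1}(\eta)=\begin{cases}z_{j+1}(\eta),&\eta<\beta,\\ \kappa_{j+2},&\eta\geq\beta.\end{cases}
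\]
Then $z^\beta_j(\xi)<\kappa_{j+1}$, and $z^\beta$ converges to $z$ as $\beta\to\kappa_{j+1}$. It remains to show that $z^\beta\in Z$.

Assume that $(\alpha_i)\in\prod_i\kappa_i$ satisfies $z^\beta_i(\alpha_i)\leq\alpha_{i+1}$ for all $i$. The inequality for $i=j+1$ forces $\alpha_{j+1}<\beta$, so $z^\beta_{j+1}(\alpha_{j+1})=z_{j+1}(\alpha_{j+1})$. The inequality for $i=j$ now gives $z^\beta_j(\alpha_j)<\beta$, so $z^\beta_j(\alpha_j)=z_j(\alpha_j)$. Hence $z_i(\alpha_i)\leq\alpha_{i+1}$ for all $i$, contrary to $z\in Z$.

\claim{2} $C$ is closed under nonempty joins in each coordinate separately. In particular, it is Scott closed.

Fix $j$ and $U_i$ for $i\neq j$. Let $U_j=\bigcup_tU^t$, where each $U^t$ completes $(U_i)_{i\neq j}$ to an element of $C$. Put $V=\bigcup_t\widehat{U^t}$. Assume that there is $z\in Z\cap\prod_i\widehat{U_i}$, and choose a clopen $A\subseteq Y_j$ with $z_j\in A\subseteq\widehat{U_j}$. Then $A\cap X_j\subseteq U_j\subseteq V$. By Lemma~\ref{tube}(ii), there is $\xi<\kappa_j$ such that
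\[
\{x\in A\mid x(\xi)<\kappa_{j+1}\}\subseteq V.
\]
By Claim 1, there is $z'\in Z$ with $z'_j\in A$, $z'_j(\xi)<\kappa_{j+1}$ and $z'_i\in\widehat{U_i}$ for all $i\neq j$. Then $z'_j\in\widehat{U^t}$ for some $t$, which contradicts the choice of $U^t$.

\claim{3} $C$ meets every box $\prod_iW_i$.

For each $i$ there is $\alpha_{i+1}<\kappa_{i+1}$ such that
\[
X_i\cap N_i(\xi,\alpha_{i+1})\in W_i\qquad\text{for all }\xi<\kappa_i.
\]
Otherwise Lemma~\ref{pigeon} would give a single $\xi$ with $X_i\cap N_i(\xi,\alpha)\notin W_i$ for unboundedly many $\alpha<\kappa_{i+1}$. This is impossible, since these sets form a chain with union $X_i\in W_i$.

Now put $U_i=X_i\cap N_i(\alpha_i,\alpha_{i+1})\in W_i$. The set $\prod_i\widehat{U_i}=\prod_iN_i(\alpha_i,\alpha_{i+1})$ misses $Z$ by the definition of $Z$. So $(U_i)\in C$.

\medskip
Deleting an edge of the cycle $\kappa_0\to\cdots\to\kappa_n\to\kappa_0$ leaves an acyclic graph. By Lemmas~\ref{acyclic} and~\ref{types}, the frames $\OO(X_i)$ therefore satisfy the hypothesis of Lemma~\ref{irr}. That lemma completes the proof.
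\end{proof}

For example, every power of $\OO(X(\omega,\omega_1))$ and every power of $\OO(X(\omega_1,\omega))$ is Scott sober, but the product of these two frames is not.

\begin{theorem}\label{class}
For a family $\mathscr K$ of subsets of a set $I$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are complete lattices $(L_i)_{i\in I}$ such that $\mathscr K=\{J\subseteq I\mid\prod_{i\in J}L_i\text{ is Scott sober}\}$.
\item[(ii)] $\mathscr K$ is nonempty and has finite character.
\item[(iii)] There are open set lattices $(L_i)_{i\in I}$ of zero-dimensional Hausdorff spaces such that, for every set $J$ and every map $f:J\to I$,
\[
\prod_{j\in J}L_{f(j)}\text{ is Scott sober}\iff f(J)\in\mathscr K.
\]
\item[(iv)] There are co-frames $(L_i)_{i\in I}$ satisfying the equivalence in (iii).
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (iii) and (iv) implies (i). Lemma~\ref{finite} shows that (i) implies (ii), since the empty product is Scott sober.

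Assume (ii), so that $\emptyset\in\mathscr K$. For each finite $F\subseteq I$ with $F\notin\mathscr K$, choose a directed cycle of length $\max(|F|,2)$ whose vertices are distinct regular cardinals. Use disjoint sets of cardinals for different $F$. Let $E_F$ be the edge set of this cycle, and label its edges by a surjection $E_F\to F$. For an edge $e$ of the form $\kappa\to\lambda$, write $X_e=X(\kappa,\lambda)$. Let $E(i)$ be the set of all edges labelled $i$, and put
\[
L_i=\prod_{e\in E(i)}\OO(X_e)\cong\OO\Bigl(\coprod_{e\in E(i)}X_e\Bigr).
\]
For $f:J\to I$, the lattice $\prod_jL_{f(j)}$ is a product, possibly with repetitions, of the frames $\OO(X_e)$ whose edges have a label in $f(J)$. These edges include all of $E_F$ if and only if $F\subseteq f(J)$.

If $f(J)\in\mathscr K$, no $E_F$ is included, so the edges form an acyclic graph. The product is then Scott sober by Lemmas~\ref{acyclic} and~\ref{types}. If $f(J)\notin\mathscr K$, then $f(J)$ contains a finite $F\notin\mathscr K$. So $\prod_{e\in E_F}\OO(X_e)$ is a subproduct, and it is not Scott sober by Theorem~\ref{cycle}. This proves (iii).

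For (iv), replace each $\OO(X_e)$ by the co-frame $\Gamma\OO(X_e)$. By Lemma~\ref{types}, the acyclic case is unchanged. Every complete lattice $L$ is a retract of $\Gamma L$ under the Scott continuous maps $x\mapsto\dn x$ and $G\mapsto\bigvee G$. Hence $\prod_{e\in E_F}\OO(X_e)$ is a retract of $\prod_{e\in E_F}\Gamma\OO(X_e)$, and the latter is not Scott sober.
\end{proof}

\begin{lemma}\label{sum}
Let $M=L_0\oplus\cdots\oplus L_n$ be an ordinal sum of complete lattices, and let $k\geq1$ be an integer. Then $M^k$ is Scott sober if and only if $L_{i_1}\times\cdots\times L_{i_k}$ is Scott sober for all $i_1,\dots,i_k\in\{0,\dots,n\}$.
\end{lemma}

\begin{proof}
Sending the earlier summands to the least element of $L_i$, and the later summands to its greatest element, defines a Scott continuous retraction $M\to L_i$. So each $L_{i_1}\times\cdots\times L_{i_k}$ is a retract of $M^k$. This proves necessity.

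Conversely, let $C\subseteq M^k$ be irreducible and closed. For each coordinate $j$, let $i_j$ be the largest index such that $c_j\in L_{i_j}$ for some $c\in C$. Put $P=L_{i_1}\times\cdots\times L_{i_k}$. Each set $\{c\in C\mid c_j\in L_{i_j}\}$ is nonempty and open in $C$. So their intersection $C\cap P$ is irreducible and dense in $C$. It is fixed by the retraction onto $P$, so it is also irreducible in $\Sigma P$, where it is closed. Hence it has a greatest element $c$, and density gives $C=\dn c$.
\end{proof}

\begin{theorem}\label{powers}
For every integer $n\geq1$, there is a spatial frame $M$ such that, for every cardinal $k$,
\[
\Sigma(M^k)\text{ is sober}\iff k\leq n.
\]
There is also a co-frame with this property.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{class} to the family of proper subsets of $\{0,\dots,n\}$, and put $M=L_0\oplus\cdots\oplus L_n$. By Lemma~\ref{sum}, $M^k$ is Scott sober for $k\leq n$, and $M^{n+1}$ is not. Every higher power has $M^{n+1}$ as a subproduct.

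The sum $\OO(X)\oplus\OO(X')$ is isomorphic to the topology on $X\sqcup\{*\}\sqcup X'$ consisting of the sets $U\in\OO(X)$ and $X\cup\{*\}\cup U'$ with $U'\in\OO(X')$. So $M$ is a spatial frame when the $L_i$ are. The co-frames constructed in Theorem~\ref{class} are duals of spatial frames, so their ordinal sum is a co-frame.
\end{proof}

We now return to the extensions $K[u,v]$ of Section 3.

\begin{lemma}\label{retract}
\begin{enumerate}
\item[(i)] If $F$ is a nonempty Scott closed subset of $K[u,v]$ with $1\notin F$, then there is a Scott continuous retraction $r:F\to F\cap K$.
\item[(ii)] If $K$ is Scott sober, then so is $K[u,v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\bar u=u$ if $u\in F$, and $\bar u=0$ otherwise. Define $\bar v$ from $v$ in the same way. Let $r$ fix $F\cap K$. On the new elements that belong to $F$, set
\[
r(u_k)=r(c_{k,s})=\bar u,\qquad r(v_k)=v,
\]
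\[
r(a_{k,s})=\begin{cases}0,&c_{k,s}\in F,\\ \bar v,&c_{k,s}\notin F,\end{cases}
\qquad
r(b_{k,s,t})=\begin{cases}\bar u,&c_{k,s}\in F,\\ \bar v,&c_{k,s}\notin F.\end{cases}
\]
The values lie in $F\cap K$, since $v_k\in F$ implies $v\in F$.

\claim{1} $r$ is monotone.

Let $x\leq y$ in $F$.
\begin{itemize}
\item If $x\in K$, $x=v_k$ or $x=c_{k,s}$, then $r(x)\leq r(y)$ is immediate.
\item If $x=u_k$, then either $r(y)=\bar u$, or $y\in K$ and $y\geq u$.
\item If $x=b_{k,s,t}$, then either $y=b_{k,s,t'}$, or $y=c_{k,s'}$ and hence $c_{k,s}\in F$. In both cases $r(x)=r(y)$.
\item If $x=a_{k,s}$ and $c_{k,s}\in F$, then $r(x)=0$. If $x=a_{k,s}$ and $c_{k,s}\notin F$, then no $c_{k,s'}$ with $s'\geq s$ lies in $F$. So $r(x)=\bar v$ and $r(y)\in\{\bar v,v\}$.
\end{itemize}

\claim{2} $r$ preserves directed suprema.

It suffices to check the four chains in Lemma~\ref{ext}(ii). The last one does not lie in $F$, because $1\notin F$. On the first and the third, $r$ has the constant value $\bar u$, which is also its value at the supremum. Suppose that $\{a_{k,s}\mid s\in D\}\subseteq F$. Then $v_k\in F$, so $\bar v=v$. Since $1\notin F$, there is $s\in D$ with $c_{k,s}\notin F$. For this $s$ we have $r(a_{k,s})=v=r(v_k)$. This proves (i).

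\medskip
(ii) Let $F$ be irreducible and closed in $K[u,v]$. We may assume that $1\notin F$. If $z\in F$ and $\dn z$ contains a nonempty open subset of $F$, then $F=\dn z$. We use Lemma~\ref{ext}(ii) to find such open sets.

Case 1: $F$ has a maximal element $z$ of the form $u_k$, $a_{k,s}$ or $b_{k,s,t}$. Such an element is not the supremum of a directed set without a greatest element. So $\{z\}$ is open in $F$.

Case 2: $F$ has a maximal element $z=c_{k,s}$. Then $\{z\}\cup\{b_{k,s,t}\mid t\in T^+\}$ is open in $F$ and contained in $\dn z$.

Case 3: Cases 1 and 2 fail, and $F$ has a maximal element $z=v_k$. Now $F$ contains no element of the classes $b$ and $c$, since a maximal element above it would belong to one of these classes. So $\{z\}\cup\{a_{k,s}\mid s\in T^+\}$ is open in $F$ and contained in $\dn z$.

Case 4: All maximal elements of $F$ lie in $K$. By (i), $F\cap K=r(F)$ is irreducible and closed in $\Sigma K$. Its greatest element is the greatest element of $F$.
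\end{proof}

\begin{theorem}\label{countable}
The countable complete lattices $L_*$ and $L_*^{op}$ are Scott sober, but $L_*^{op}\times L_*$ is not. Consequently, $M=L_*\oplus L_*^{op}$ is a countable self-dual complete lattice such that $\Sigma M$ is sober and $\Sigma(M\times M)$ is not.
\end{theorem}

\begin{proof}
The last assertion follows from the first by Lemma~\ref{sum}.

\claim{1} $L_*$ is Scott sober.

Every $K_m$ is Scott sober by Lemma~\ref{retract}(ii). Let $F\subseteq L_*$ be irreducible and closed, with $1\notin F$, and put $F_m=F\cap K_m\in\Gamma K_m$. Lemma~\ref{retract}(i) gives retractions $r_m:F_{m+1}\to F_m$. Define $R_m:F\to F_m$ to be $r_m\circ\cdots\circ r_{l-1}$ on $F_l$, for $l>m$. These prescriptions are compatible and define a monotone retraction.

By Lemma~\ref{union}, every directed subset of $F$ has a cofinal subset in some $F_l$, with the same supremum. So $R_m$ is Scott continuous. Hence $F_m=R_m(F)$ is irreducible and has a greatest element. It follows that $F=\bigcup_mF_m$ is directed, so it contains its supremum.

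\claim{2} $L_*^{op}$ is Scott sober.

Let $F$ be irreducible and closed in $\Sigma(L_*^{op})$. We may assume that $F$ does not contain the top element of $L_*^{op}$, which is $0$. An ideal of the dcpo $F$ is a filter of $L_*$ whose infimum lies in $F$, and so is nonzero. By Lemmas~\ref{union} and~\ref{ext}(iii), there are only countably many such filters. By Lemmas~\ref{ideals} and~\ref{join}, $F$ has a greatest element.

\claim{3} $\Delta=\{(x,x)\mid x\in L_*\setminus\{0,1\}\}$ is irreducible in $\Sigma(L_*^{op}\times L_*)$.

For a Scott open set $U$, put $O_U=\{x\mid(x,x)\in U\}$. We first note that
\begin{equation}\label{seq}
\text{a monotone sequence of }L_*\text{ with limit in }O_U\text{ is eventually in }O_U,
\end{equation}
where the limit is the supremum or the infimum. Indeed, if $x_j$ increases to $x\in O_U$, then $(x,x_j)$ increases to $(x,x)$, and $(x,x_j)\leq(x_j,x_j)$. If $x_j$ decreases to $x$, the same argument applies to $(x_j,x)$.

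Let $U$ and $V$ be Scott open sets containing points $(u,u)$ and $(v,v)$ of $\Delta$, respectively. We may assume that $u\neq v$ and, by symmetry, that $u\nleq v$. Consider the elements added at a stage where the pair $(u,v)$ is used. We apply \eqref{seq} repeatedly to the infima in \eqref{inf} and the suprema in Lemma~\ref{ext}(ii).

Choose $k$ with $u_k\in O_U$ and $v_k\in O_V$. Starting from $u_k$ and choosing one letter at a time, we obtain $f\in\mathbb N^{\mathbb N}$ such that $c_{k,s}\in O_U$ for every nonempty prefix $s$ of $f$. The corresponding elements $a_{k,s}$ increase to $v_k$. So there is $s$ with
\[
c_{k,s}\in O_U\quad\text{and}\quad a_{k,s}\in O_V.
\]
Starting from $a_{k,s}$, we obtain in the same way $g\in\mathbb N^{\mathbb N}$ such that $b_{k,s,t}\in O_V$ for every nonempty prefix $t$ of $g$. These elements increase to $c_{k,s}$, so one of them lies in $O_U$. Thus $U\cap V$ meets $\Delta$.

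\claim{4} The closure of $\Delta$ has no greatest element.

The set $\{(x,y)\mid y\leq x\text{ in }L_*\}$ is Scott closed in $L_*^{op}\times L_*$ and contains $\Delta$. A greatest element $(x,y)$ of the closure would therefore satisfy $x\leq z\leq y\leq x$ in $L_*$ for every $z\in L_*\setminus\{0,1\}$. This is impossible, since there is more than one such $z$.
\end{proof}

Finally, we consider Boolean algebras. We take Suslin trees to be normal: each node has at least two immediate successors and has extensions on all higher levels, and distinct nodes on a limit level have distinct sets of predecessors. For distinct nodes $t_1,\dots,t_k$ on one level, the \emph{derived tree} consists of the tuples $(s_1,\dots,s_k)$ of nodes on a common level with $s_l\geq t_l$ for all $l$. A Suslin tree is \emph{free} if none of its derived trees has an uncountable antichain. By a theorem of Jensen, $\diamondsuit$ implies that a free Suslin tree exists (see \cite{T,AS}).

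Let $B$ be the regular open algebra of a Suslin tree, and let $[t]\in B$ be the element determined by a node $t$. Every nonzero element of $B$ is above some $[t]$. Extensions give smaller elements, and incomparable nodes give disjoint elements.

\begin{theorem}\label{boolean}
If $B$ is the regular open algebra of a free Suslin tree, then $\Sigma B$ is sober and $\Sigma(B\times B)$ is not.
\end{theorem}

\begin{proof}
For $c\in B$, put $S_c=\{t\mid[t]\leq c\}$. For a finite set $E$ of nodes, put
\[
W_E=\{b\in B\mid b\wedge[t]\neq0\text{ for all }t\in E\}=\bigcap_{t\in E}\bigl(B\setminus\dn\neg[t]\bigr)\in\sigma(B).
\]

\claim{1} If $F\in\Gamma B$ meets $W_E$ for every finite $E\subseteq S_c$, then $c\in F$.

Write $c=\bigvee_{t\in A}[t]$ for an antichain $A$. It is countable, so it lies below some level $\beta_0<\omega_1$.

Let $E=\{t_1,\dots,t_k\}\subseteq S_c$ be a nonempty set of distinct nodes on one level. Let $D_E$ be the set of tuples in its derived tree with $[s_1]\vee\cdots\vee[s_k]\in F$. This is an upper set of the derived tree. It is also cofinal. Indeed, given a tuple $(s_l)$, choose $b\in F\cap W_{\{s_1,\dots,s_k\}}$, and extend the $s_l$ to nodes $s'_l$ on a common level with $[s'_l]\leq b$. A maximal antichain in $D_E$ is therefore maximal in the derived tree, and it is countable by freeness. So $D_E$ contains all tuples from some level $\gamma(E)<\omega_1$ on.

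Since the levels are countable, there is a countable limit ordinal $\delta>\beta_0$ such that $\gamma(E)\leq\delta$ for all such $E$ below level $\delta$. Let $s_1,\dots,s_k\in S_c$ be distinct nodes on level $\delta$. Each extends a member of $A$. So on a sufficiently high level below $\delta$, their predecessors are distinct and belong to $S_c$. Hence $[s_1]\vee\cdots\vee[s_k]\in F$. These finite joins, together with $0\in F$, form a directed set with supremum $c$. So $c\in F$.

\claim{2} $\Sigma B$ is sober.

Let $F$ be irreducible and closed, and put $c=\bigvee F$. For $t\in S_c$ we have $c\nleq\neg[t]$, so $F$ meets $W_{\{t\}}$. By irreducibility, $F$ meets $W_E$ for every finite $E\subseteq S_c$. Claim 1 gives $c\in F$.

\claim{3} $\Sigma(B\times B)$ is not sober.

The set $C=\{(a,b)\mid a\wedge b=0\}$ is a proper Scott closed set, and it is closed under joins in each coordinate. Let $U_0\times U_1$ be a box. By Claim 1 with $c=1$, there are finite sets $E_0,E_1$ with $W_{E_i}\subseteq U_i$. For each $i\in\{0,1\}$ and $t\in E_i$, choose an extension $t^i$ of $t$, so that all chosen nodes are distinct and lie on one level. The elements $b_i=\bigvee_{t\in E_i}[t^i]$ are disjoint, and $b_i\in U_i$. So $C$ meets every box, and Lemma~\ref{irr} applies with $n=1$.
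\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} U. Abraham, S. Shelah, A $\Delta^2_2$ well-order of the reals and incompactness of $L(Q^{MM})$, Ann. Pure Appl. Logic 59 (1993) 1--32.

\bibitem{BJP} B. Balcar, T. Jech, T. Paz\'ak, Complete ccc Boolean algebras, the order sequential topology, and a problem of von Neumann, Bull. London Math. Soc. 37 (2005) 885--898.

\bibitem{dB} M. de Brecht, A note on the spatiality of localic products of countably based sober spaces, extended abstract, CCC 2019.

\bibitem{G} G. Gierz, K.H. Hofmann, K. Keimel, J.D. Lawson, M. Mislove, D.S. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.

\bibitem{He} Z. He, The product of two Scott sober complete lattices is not always Scott sober, arXiv:2609.39246.

\bibitem{HDW} Z. He, Z. Dong, K. Wang, Sobriety of Scott topologies under countability conditions, arXiv:2609.24001.

\bibitem{I2} J. Isbell, Product spaces in locales, Proc. Amer. Math. Soc. 81 (1981) 116--118.

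\bibitem{I} J. Isbell, Completion of a construction of Johnstone, Proc. Amer. Math. Soc. 85 (1982) 333--334.

\bibitem{JX} W. Ji, X. Xu, Scott spaces of complete Boolean algebras need not be co-sober, arXiv:2608.08484.

\bibitem{J} P.T. Johnstone, Scott is not always sober, in: Continuous Lattices, Lecture Notes in Math. 871, Springer, 1981, pp. 282--283.

\bibitem{MXJLZ} H. Miao, X. Xi, X. Jia, Q. Li, D. Zhao, Products of two sober dcpo's need not be sober, arXiv:2408.08587.

\bibitem{MXLZ} H. Miao, X. Xi, Q. Li, D. Zhao, Not every countable complete distributive lattice is sober, Math. Struct. Comput. Sci. 33 (2023) 809--831; see also arXiv:2205.00250.

\bibitem{NS} T. Nogura, D. Shakhmatov, When does the Fell topology on a hyperspace of closed sets coincide with the meet of the upper Kuratowski and the lower Vietoris topologies?, Topology Appl. 70 (1996) 213--243.

\bibitem{T} S. Todor\v{c}evi\'c, Trees and linearly ordered sets, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, pp. 235--293.

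\bibitem{XSZ} X. Xi, C. Shen, D. Zhao, Sobriety of regular open algebras in second-countable $T_3$ spaces, arXiv:2608.11598.

\bibitem{Xu} X. Xu, Scott topologies on products of countable complete Heyting algebras, arXiv:2609.18032.

\bibitem{XJ} X. Xu, W. Ji, Every countable meet-continuous lattice is Scott sober, arXiv:2609.19612.

\bibitem{XXZ} X. Xu, X. Xi, D. Zhao, A complete Heyting algebra whose Scott space is non-sober, Fund. Math. 252 (2021) 315--323.

\bibitem{XZ} X. Xu, D. Zhao, Some open problems on well-filtered spaces and sober spaces, Topology Appl. 301 (2021) 107540.

\end{thebibliography}
\end{document}
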